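\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rems}{\vspace{3mm}\noindent{\bf Remarks.}}{\vspace{3mm}}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ov}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\pa}{\partial}
\newcommand{\dz}{\partial_{\bar z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\renewcommand{\th}{\theta}
\newcommand{\vth}{\vartheta}
\newcommand{\Th}{\Theta}
\newcommand{\C}{{\mathbb C}}
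\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{$A_{\infty}$-algebra of an elliptic curve via the Kronecker function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Polishchuk's formulas for all the higher products on
$\Ext^*(\OO_C\oplus L,\OO_C\oplus L)$, for an elliptic curve $C$ and a line bundle $L$ of degree $1$.
One residue computation identifies their generating series with the regular part of the Kronecker function.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a complex elliptic curve and $L$ a line bundle of degree $1$ on it. The derived category of $C$ is
generated by $\OO\oplus L$, so it is encoded in the minimal $A_\infty$-structure on the algebra
$B=\Ext^*(\OO\oplus L,\OO\oplus L)$. This structure is defined up to equivalence, and Hodge theory singles out a
representative. Polishchuk \cite[Thm.~2.5.1]{P-ell} found all the products of this representative: up to
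explicit factors, the structure constants are iterated derivatives of Eisenstein series.

His proof first reduces the problem to one family of products, using a theorem on cyclic symmetry. It then
classifies and counts the contributing trees, finds their signs, and evaluates each of them by Fourier series.
The outcome is a combination of lattice sums with Gaussian weights, which is matched with Eisenstein series by means
of an identity for the Weierstrass zeta-function proved in \cite{P-Wz}. The later generalization \cite{P-EK}
follows the same method and relies on \cite{P-ell} for the case at hand. We know of no other proof.

In this paper we prove the same theorem (see Theorem \ref{main-thm}) without any of these steps. We collect the
products into generating series. The recursion defining the products then turns into three linear $\dbar$-equations.
The first is solved by a translate of the theta-function. The other two need not be solved:
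we only need the value of one solution at one point, and this value is a residue.
The result is the Kronecker function (see Proposition \ref{res-prop}), whose Laurent coefficients are found
using Liouville's theorem. This gives one family of products, and the $A_\infty$-identities give the other three.
Apart from Merkulov's construction \cite{Merk}, which defines the products, we use only textbook facts about
the $\dbar$-operator and the theta-function.

Several ingredients come from earlier work. The generating series, and the polar terms which we add to them, are
those of Lekili and Polishchuk \cite[Sec.~1.2]{LP}, who use them to classify $A_\infty$-structures up to
equivalence. The Kronecker function was obtained as a triple Massey product in \cite{P-Mas}, where evaluation at
the zero of a theta-function is also used. Its Laurent expansion (Theorem \ref{kron-thm}) is known from
\cite[Sec.~3]{Zagier} and \cite[Thm.~1.17]{BK}, and so is the heat equation from which we derive it
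(see e.g.\ \cite{BL}). Thus the statement of Proposition \ref{res-prop} could be deduced from Polishchuk's theorem
(cf.\ \cite{P-EK}). Our contribution is to prove it directly, for the harmonic structure itself and not just
for its equivalence class, and to deduce the theorem from it.

\section{Eisenstein series and the Kronecker function}

\subsection{Notation}
Let $\La=\Z\om_1+\Z\om_2$ be a lattice with $\ka:=\Im(\ov{\om}_1\om_2)/\pi>0$. For $k\ge 1$ let
$e_{2k}=\sum_m\sum_n(m\om_2+n\om_1)^{-2k}$, where the term $m=n=0$ is omitted and the sum over $n$ is taken first.
Put $e_2^*=e_2-\ov{\om}_1/(\ka\om_1)$, and $e^*_{2k}=e_{2k}$ for $k\ge 2$. As in \cite{P-ell}, we use the operator
$W=-\ka^{-1}(\ov{\om}_1\pa_{\om_1}+\ov{\om}_2\pa_{\om_2})$ to define
$$g_{a,b}=g_{b,a}=(b-a)!\,W^a(e^*_{b-a+1})\qquad (b>a\ge 0,\ a+b\text{ odd}).$$
For even $a+b$ we put $g_{a,b}=0$.

Suppose that $(\om_1,\om_2)=(1,\tau)$, so that $\tau-\ov{\tau}=2\pi i\ka$. The function
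$\th(z)=\sum_{n\in\Z}\exp(\pi i\tau n^2+2\pi inz)$ satisfies
\begin{equation}\label{theta-eq}
\th(z+1)=\th(z),\qquad \th(z+\tau)=e^{-\pi i\tau-2\pi iz}\,\th(z).
\end{equation}
Modulo $\La$ its only zero is a simple one at $z_0=(1+\tau)/2$. The function $\vth(s)=e^{\pi is}\th(z_0+s)$
is odd, and Jacobi's product formula gives
$-(\vth'/\vth)'(s)=\sum_m\pi^2/\sin^2\pi(s+m\tau)=\sum_m\sum_n(s+m\tau+n)^{-2}$. Hence we have the classical expansion
\begin{equation}\label{log-eq}
\frac{\vth'(s)}{\vth(s)}=\frac1s-\sum_{k\ge 1}e_{2k}s^{2k-1}.
\end{equation}

\subsection{Laurent expansion of the Kronecker function}
For the basis $(1,\tau)$ the Kronecker function is
\begin{equation}\label{kron-eq}
\Th(s,t)=e^{st/\ka}\,\frac{\vth'(0)\vth(s+t)}{\vth(s)\vth(t)}
=e^{st/\ka}\,\frac{\th'(z_0)\th(z_0+s+t)}{\th(z_0+s)\th(z_0+t)}.
\end{equation}
For other bases we set $\Th(s,t;\om_1,\om_2)=\om_1^{-1}\Th(s/\om_1,t/\om_1;1,\om_2/\om_1)$. By \eqref{theta-eq},
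\begin{equation}\label{period-eq}
\Th(s+\om,t)=e^{\ov{\om}t/\ka}\,\Th(s,t)\qquad\text{for }\om\in\La.
\end{equation}

\begin{thm}[\cite{Zagier}, \cite{BK}]\label{kron-thm}
Near the origin one has
$$\Th(s,t)=\frac1s+\frac1t-\sum_{a,b\ge 0}g_{a,b}\frac{s^at^b}{a!\,b!}.$$
\end{thm}

\begin{proof}
The function $st\,\Th$ is holomorphic near the origin and equals $s+t$ on both axes. So $\Th$ has an expansion of this
shape, with some coefficients $\ga_{a,b}$. Since $\Th$ is symmetric and odd, $\ga_{a,b}=\ga_{b,a}$, and $\ga_{a,b}=0$ for
even $a+b$. For the basis $(1,\tau)$ we have $\Th=1/t+\vth'(s)/\vth(s)+s/\ka+O(t)$, so \eqref{log-eq} gives
$\ga_{a,0}=a!\,e^*_{a+1}$ for odd $a$. By homogeneity this holds for every basis. It remains to show that
$\ga_{a+1,b+1}=W\ga_{a,b}$, i.e., that $\Psi:=W\Th-\pa_s\pa_t\Th$ vanishes.

Let us apply $W$ and $\pa_s\pa_t$ to \eqref{period-eq}. Since $W\om=-\ov{\om}/\ka$ and $W\ov{\om}=W\ka=0$, we find that
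both $X=W\Th$ and $X=\pa_s\pa_t\Th$ satisfy
$$X(s+\om,t)=e^{\ov{\om}t/\ka}\Bigl(X(s,t)+\frac{\ov{\om}}{\ka}\,\pa_s\Th(s,t)\Bigr).$$
Hence $\Psi$ satisfies \eqref{period-eq}. Fix $t\notin\La$. Both operators kill the polar part $1/s$ of $\Th$ at $s=0$,
so $\Psi$ is regular there, and hence is entire in $s$. Then $\Psi/\Th$ is an elliptic function of $s$ with at most
one simple pole, at $s=-t$. So it is constant, and it vanishes at $s=0$.
\end{proof}

\section{Higher products on an elliptic curve}

\subsection{Merkulov's construction}
Let $(A,d)$ be a dg-algebra, $\Pi$ a projector onto a graded subspace $B\subset\ker(d)$, and $Q$ an operator of
degree $-1$ with $1-\Pi=dQ+Qd$. A {\it word} is a sequence $w=(b_1,\ldots,b_n)$ of homogeneous elements of $B$.
We write $|w|=n$ and $\deg w=\sum\deg b_i$. For $n\ge 2$ the products are $m_n(w)=\Pi\la(w)$, where
$$\la(w)=-\sum_{w=w_1w_2}(-1)^{|w_1|+(|w_2|-1)\deg w_1}\,Q\la(w_1)\cdot Q\la(w_2).$$
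Here $w_1,w_2$ are nonempty, and $Q\la(b)$ stands for $-b$ when $b$ is a single letter. Unwinding the recursion gives the
sum over trees used in \cite[Sec.~2.1]{P-ell}, with the same signs. By \cite[Thm.~3.4]{Merk}, these products
together with $m_1=0$ form an $A_\infty$-structure, i.e.,
$$\sum_{w=w_1w_2w_3}(-1)^{|w_1|+|w_2|(\deg w_1+|w_3|)}\,m(w_1,m(w_2),w_3)=0,$$
where $w_1$ and $w_3$ may be empty.

We make the usual change of signs. Put
$$\nu(w)=|w|-\deg w,\qquad \si(w)=(-1)^{\sum_i(n-i)\deg b_i},$$
and let $\mu=\si m$, $\ell=-\si\la$, $p=-\si Q\la$. For a single letter we have $p(b)=b$, $\mu(b)=0$, and we set $\ell(b)=0$.
From the definition of $\si$ we get
\begin{align*}
\si(w_1w_2)&=(-1)^{|w_2|\deg w_1}\,\si(w_1)\,\si(w_2),\\
\si(w_1w_2w_3)&=(-1)^{(|w_2|+1)\deg w_1+|w_2||w_3|}\,\si(w_2)\,\si(w_1,m(w_2),w_3).
\end{align*}
So the recursion (for $|w|\ge 2$) and the $A_\infty$-identities become
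\begin{equation}\label{rec-eq}
\ell(w)=\sum_{w=w_1w_2}(-1)^{\nu(w_1)}p(w_1)p(w_2),\qquad p(w)=Q\ell(w),\qquad \mu(w)=-\Pi\ell(w),
\end{equation}
\begin{equation}\label{ainf-eq}
\sum_{w=w_1w_2w_3}(-1)^{\nu(w_1)}\mu(w_1,\mu(w_2),w_3)=0.
\end{equation}
The elements $\ell(w)$ and $\mu(w)$ have degree $2-\nu(w)$, and $p(w)$ has degree $1-\nu(w)$.

\subsection{The Dolbeault algebra of an elliptic curve}
From now on $\La=\Z+\Z\tau$ and $C=\C/\La$, so $\ka=\Im(\tau)/\pi$. Sections of $L$ are functions on $\C$ which
transform as in \eqref{theta-eq}. We take $A=\Omega^{0,*}({\mathcal E}nd(\OO\oplus L))$ with the differential $\dbar$.
As in \cite{P-ell}, morphisms are composed from left to right, $C$ has the flat metric, and $L$ has the metric
$|f|^2\exp(-2\pi\Im(z)^2/\Im(\tau))$. We let $\Pi$ be the orthogonal projection onto the space $B$ of harmonic forms, and
$Q=\dbar^*G$, where $G$ is the Green operator. These operators preserve the four matrix blocks of $A$, and
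$Q^2=Q\Pi=\Pi Q=0$. The space $B$ has the basis
$$\id_{\OO},\quad \id_L,\quad \th\in\Hom(\OO,L),\quad \eta=h\,d\ov{z}\in\Ext^1(L,\OO),\quad
\xi\in\Ext^1(\OO,\OO),\quad \xi_L\in\Ext^1(L,L),$$
where $\xi$ and $\xi_L$ are both given by $d\ov{z}$, and
$$h=\sqrt{2\Im(\tau)}\;\ov{\th(z)}\,\exp\bigl(-2\pi\Im(z)^2/\Im(\tau)\bigr).$$
(The exponent is misprinted in the arXiv version of \cite{P-ell}; see \cite[Sec.~2.1]{P-EK}.)

We write $\lan f\ran$ for the mean value of a function $f$ on $C$. If $f$ is a function or a section of $L$, we put
$Hf=Q(f\,d\ov{z})$. The operator $H$ is bounded in the $L^2$-norm. For a function $f$ we have
\begin{equation}\label{H-eq}
\Pi(f\,d\ov{z})=\lan f\ran\,d\ov{z},\qquad \dz Hf=f-\lan f\ran,\qquad \lan Hf\ran=0.
\end{equation}

\begin{lem}\label{theta-lem}
For $x\in\C$ let $\th_x(z)=\exp\bigl(\ka x^2/2+x(\ov{z}-z)\bigr)\,\th(z-\ka x)$.

\noindent
(i) $\th_x$ is a smooth section of $L$ satisfying $\dz\th_x=x\th_x$ and $\lan\th_xh\ran=1$.

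\noindent
(ii) Let $x$ be small. Then $\th_x=(1-xH)^{-1}\th$, and every smooth section $f$ of $L$ with $\dz f=xf$ equals
$\lan fh\ran\th_x$.
\end{lem}

\begin{proof}
(i) The transformation rule follows from \eqref{theta-eq}, and the differential equation is clear. To find the mean value,
write $z=u+v\tau$ with $u,v\in[0,1]$ and multiply out the two theta series. Integration in $u$ leaves the diagonal terms, so
$$\lan\th_xh\ran=\sqrt{2\pi\ka}\;e^{\ka x^2/2}\sum_{n\in\Z}\int_0^1e^{-2\pi^2\ka(n+v)^2-2\pi i\ka x(n+v)}\,dv.$$
The sum is a Gaussian integral over $\R$, equal to $e^{-\ka x^2/2}/\sqrt{2\pi\ka}$.

(ii) The number $\lan fh\ran$ is a fixed multiple of the scalar product of $f$ with $\th$, and $\lan\th h\ran=1$. Hence
$\Pi f=\lan fh\ran\th$ for every section $f$ of $L$. If $\dz f=xf$, then $f=\Pi f+Q\dbar f=\lan fh\ran\th+xHf$, that is,
$f=\lan fh\ran(1-xH)^{-1}\th$. By (i), this applies in particular to $f=\th_x$.
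\end{proof}

\subsection{Calculation I: generating series}
We now consider words in the six basis elements. By induction from \eqref{rec-eq}, $\ell(w)=0$ unless the letters of $w$
are composable, so we assume that they are. If $w$ contains no identity morphism, its {\it skeleton} is the
alternating word in $\th$ and $\eta$ which remains after deleting all the letters $\xi$ and $\xi_L$. In this case
$\nu(w)$ is the number of letters $\th$. Part (i) of the next lemma is standard (cf.\ \cite[Lem.~2.1.1]{P-ell}).

\begin{lem}\label{van-lem}
(i) If $w$ contains an identity and $|w|\ge 3$, then $\mu(w)=0$.

\noindent
(ii) If $w$ contains no identity and $\mu(w)\ne 0$, then the skeleton of $w$ has length $2$, $3$ or $4$.
\end{lem}

\begin{proof}
(i) Let $w$ contain an identity $e$. If $|w|=2$, then $\ell(w)\in B$, so $p(w)=0$. For $|w|\ge 3$ we prove
$p(w)=\mu(w)=0$ by induction. The only terms surviving in \eqref{rec-eq} have the form $\pm e\cdot Q(\ldots)$ or
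$\pm Q(\ldots)\cdot e$. They lie in the image of $Q$, which is killed by $Q$ and by $\Pi$.

(ii) For degree reasons $\nu(w)$ is $1$ or $2$. The skeletons $\th$ and $\eta\th\eta\th\eta$ are excluded because
$\Ext^1(\OO,L)=\Hom(L,\OO)=0$.
\end{proof}

For a skeleton $y=y_1\ldots y_r$ we form the series
$$p_y(x_0,\ldots,x_r)=\sum_{a_0,\ldots,a_r\ge 0}
p\bigl((\xi)^{a_0},y_1,(\xi)^{a_1},\ldots,y_r,(\xi)^{a_r}\bigr)\,x_0^{a_0}\cdots x_r^{a_r},$$
where $(\xi)^a$ is a string of $a$ letters $\xi$ or $\xi_L$, as composability requires. The series $\ell_y$ and $\mu_y$ are
defined in the same way. We use the abbreviations
$$x=x_0-x_1,\quad s=x_0-x_2,\quad t=x_3-x_1,\qquad f_1=p_{\th\eta}(x_0,x_1,x_2),\quad f_2=p_{\eta\th}(x_1,x_2,x_3).$$
Note that $x_2-x_3=x-s-t$.

\begin{lem}\label{series-lem}
For small $x_0,\ldots,x_3$ the series $f_1$, $f_2$ converge in $L^2$ to smooth functions on $C$, and
\begin{equation}\label{dbar-eq}
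\dz f_1=sf_1+1-\th_xh,\qquad \dz f_2=-tf_2-1+\th_{x-s-t}h,
\end{equation}
\begin{equation}\label{mu-eq}
\mu_{\th\eta}=\xi,\qquad \mu_{\eta\th}=-\xi_L,\qquad \mu_{\th\eta\th}=\lan(f_1\th_{x-s-t}+\th_xf_2)h\ran\,\th.
\end{equation}
In particular, $\mu(w)=0$ if $|w|\ge 3$ and the skeleton of $w$ has length $2$.
\end{lem}

\begin{proof}
Since $A=A^0\oplus A^1$, for $|w|\ge 2$ we have $p(w)=0$ unless $\nu(w)=1$. So in a nonzero term of \eqref{rec-eq} each of
$w_1,w_2$ either is one of the letters $\xi,\xi_L,\eta$, or contains exactly one $\th$. The sign is $-1$ precisely when $w_1$
contains $\th$. For the skeleton $\th$ this gives $p_\th=\th+Q(x_0\,\xi\,p_\th-x_1\,p_\th\,\xi_L)=\th+xHp_\th$.
Hence $p_\th(x_0,x_1)=\th_x$ by Lemma \ref{theta-lem}(ii). For the next three skeletons it gives
\begin{align*}
\ell_{\th\eta}(x_0,x_1,x_2)&=x_0\,\xi f_1-\th_x\,\eta-x_2f_1\xi=(sf_1-\th_xh)\,d\ov{z},\\
\ell_{\eta\th}(x_1,x_2,x_3)&=x_1\xi_Lf_2+\eta\,\th_{x-s-t}-x_3f_2\,\xi_L=(-tf_2+\th_{x-s-t}h)\,d\ov{z},\\
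\ell_{\th\eta\th}(x_0,x_1,x_2,x_3)&=-\th_xf_2-f_1\th_{x-s-t}.
\end{align*}
Applying $Q$ to the first two lines, we get $f_1=-(1-sH)^{-1}H(\th_xh)$ and $f_2=(1+tH)^{-1}H(\th_{x-s-t}h)$.
So these series converge, and $\lan f_1\ran=\lan f_2\ran=0$. By Lemma \ref{theta-lem}(i), the coefficients of $d\ov{z}$ in
the first two lines therefore have mean values $-1$ and $1$. Now \eqref{H-eq} gives \eqref{dbar-eq}, and $f_1,f_2$ are
smooth by elliptic regularity. Applying $-\Pi$ to the three lines gives \eqref{mu-eq}.
\end{proof}

Thus all the higher products are contained in four scalar series $K_1,\ldots,K_4$, defined by
$$\mu_{\th\eta\th}=K_1\,\th,\qquad \mu_{\eta\th\eta}=K_2\,\eta,\qquad
\mu_{\th\eta\th\eta}=K_3\,\id_{\OO},\qquad \mu_{\eta\th\eta\th}=K_4\,\id_L.$$

\subsection{Calculation II: the residue}

\begin{prop}\label{res-prop}
One has $\displaystyle K_1(x_0,x_1,x_2,x_3)+\frac1s+\frac1t=\ka\,\Th(\ka s,\ka t)$.
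\end{prop}

\begin{proof}
Fix small $x_0,\ldots,x_3$ with $st\ne 0$, and put $F_1=f_1+1/s$, $F_2=f_2+1/t$. Then \eqref{dbar-eq} reads
$$\dz F_1=sF_1-\th_xh,\qquad \dz F_2=-tF_2+\th_{x-s-t}h.$$
Consider the section $S=F_1\th_{x-s-t}+\th_xF_2$ of $L$. In its derivative the terms with $h$ cancel, so
$\dz S=(x-t)S$. By \eqref{mu-eq} and Lemma \ref{theta-lem}(i), $\lan Sh\ran=K_1+1/s+1/t$. Hence
Lemma \ref{theta-lem}(ii) gives
\begin{equation}\label{key-eq}
F_1\th_{x-s-t}+\th_xF_2=\Bigl(K_1+\frac1s+\frac1t\Bigr)\th_{x-t}.
\end{equation}
We will evaluate this at the zero $z_1=z_0+\ka x$ of $\th_x$, where $F_2$ drops out.

To find $F_1(z_1)$, consider the function $\phi=F_1\th_{x-s}/\th_x$ on $C$. Away from $z_1$ it is smooth and
$\dz\phi=-\th_{x-s}h$. Near $z_1$ it has the form $\psi(z)/(z-z_1)$ with $\psi$ smooth. Since $\dz(1/z)=\pi\delta_0$, we have
an equality of distributions
$$\dz\phi=-\th_{x-s}h+\pi\psi(z_1)\delta_{z_1}.$$
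Integrating over $C$, which has area $\pi\ka$, and using $\lan\th_{x-s}h\ran=1$, we get $\psi(z_1)=\ka$.

Put $E(r)=\exp\bigl(\ka r^2/2+r(\ov{z}_1-z_1)\bigr)$, so that $\th_{x-r}(z_1)=E(x-r)\,\th(z_0+\ka r)$.
The equality $\psi(z_1)=\ka$ says that $F_1(z_1)\,\th_{x-s}(z_1)=\ka E(x)\,\th'(z_0)$. So \eqref{key-eq} at $z_1$ becomes
$$K_1+\frac1s+\frac1t=\ka\cdot\frac{E(x)E(x-s-t)}{E(x-s)E(x-t)}\cdot
\frac{\th'(z_0)\,\th(z_0+\ka s+\ka t)}{\th(z_0+\ka s)\,\th(z_0+\ka t)}.$$
The middle factor equals $e^{\ka st}$, so by \eqref{kron-eq} the right-hand side is $\ka\,\Th(\ka s,\ka t)$.
\end{proof}

\subsection{Calculation III: all the products}
For $a,b,c,d\ge 0$ let
$$M(a,b,c,d)=(-1)^{\binom{a+b+c+d+1}{2}}\,\frac{1}{a!\,b!\,c!\,d!}
\Bigl(\frac{\Im(\tau)}{\pi}\Bigr)^{a+b+c+d+1}g_{a+c,b+d},$$
where $g_{a+c,b+d}$ is evaluated at the basis $(1,\tau)$.

\begin{thm}[{Polishchuk \cite[Thm.~2.5.1]{P-ell}}]\label{main-thm}
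For all $a,b,c,d,e\ge 0$ one has
\begin{align*}
m_n((\xi)^a,\th,(\xi_L)^b,\eta,(\xi)^c,\th,(\xi_L)^d)&=M(a,b,c,d)\cdot\th,\\
m_n((\xi_L)^a,\eta,(\xi)^b,\th,(\xi_L)^c,\eta,(\xi)^d)&=M(a,b,c,d)\cdot\eta,\\
m_n((\xi)^a,\th,(\xi_L)^b,\eta,(\xi)^c,\th,(\xi_L)^d,\eta,(\xi)^e)&=M(a+e+1,b,c,d)\cdot\id_{\OO},\\
m_n((\xi_L)^a,\eta,(\xi)^b,\th,(\xi_L)^c,\eta,(\xi)^d,\th,(\xi_L)^e)&=M(a+e+1,b,c,d)\cdot\id_L,
\end{align*}
where $n$ is the number of arguments. Every other product $m_n$ of basis elements with $n\ge 3$ is zero.
Moreover, $m_n=0$ for odd $n$.
\end{thm}

\begin{proof}
The other products vanish by Lemmas \ref{van-lem} and \ref{series-lem}. By Proposition \ref{res-prop} and
Theorem \ref{kron-thm},
$$K_1(x_0,x_1,x_2,x_3)=\Phi(x_0-x_2,x_3-x_1),\qquad\text{where}\quad
\Phi(s,t)=-\sum_{i,j\ge 0}\ka^{i+j+1}g_{i,j}\frac{s^it^j}{i!\,j!}.$$

Next, apply \eqref{ainf-eq} to a word $w$ whose skeleton has length $4$. By the same two lemmas there are three cases,
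according to the length of the skeleton of $w_2$.
\begin{itemize}
\item Length $2$. Then $\mu(w_2)$ is a multiple of $\xi$ or $\xi_L$. The outer word has at least three letters and
a skeleton of length $2$, so the term vanishes.
\item Length $3$. The outer word has a skeleton of length $2$, so it contributes only if it is $(\th,\eta)$ or $(\eta,\th)$.
Here $\mu(\th,\eta)=\xi$ and $\mu(\eta,\th)=-\xi_L$.
\item Length $4$. Then $\mu(w_2)$ is a multiple of an identity, so the outer word contributes only if it has two letters.
Here $\mu(\id_{\OO},\xi)=\xi=-\mu(\xi,\id_{\OO})$, and similarly for $L$.
\end{itemize}
Summing over all $w$ with skeleton $\th\eta\th\eta$, and then over all $w$ with skeleton $\eta\th\eta\th$, we obtain
\begin{align*}
(x_0-x_4)\,K_3(x_0,\ldots,x_4)&=K_1(x_0,\ldots,x_3)-K_2(x_1,\ldots,x_4),\\
(x_0-x_4)\,K_4(x_0,\ldots,x_4)&=-K_2(x_0,\ldots,x_3)-K_1(x_1,\ldots,x_4).
\end{align*}
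Both right-hand sides must vanish at $x_0=x_4$. For the first one this says that
$K_2(x_1,x_2,x_3,x_4)=K_1(x_4,x_1,x_2,x_3)$. As $\Phi$ is symmetric and odd, it follows that
$$K_2(x_0,x_1,x_2,x_3)=-\Phi(x_0-x_2,x_1-x_3).$$
The same vanishing shows that $K_3$ and $K_4$ are the divided differences of $K_1$ and $-K_2$ in the first variable. In other
words, they are obtained from $K_1$ and $-K_2$ by replacing each power $x_0^k$ with $\sum_{a+e+1=k}x_0^ax_4^e$.

It remains to read off the coefficients. Put $N(a,b,c,d)=-\ka^{a+b+c+d+1}g_{a+c,b+d}/(a!\,b!\,c!\,d!)$. By the binomial
formula, on the four words in the statement $\mu$ has the coefficients
\begin{gather*}
(-1)^{b+c}N(a,b,c,d),\qquad (-1)^{c+d+1}N(a,b,c,d),\\
(-1)^{b+c}N(a+e+1,b,c,d),\qquad (-1)^{c+d}N(a+e+1,b,c,d).
\end{gather*}
On the other hand, $\si(w)=(-1)^{\binom n2+k}$, where $k$ is the sum of $n-i$ over the positions $i$ of the letters $\th$.
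For our four words $k$ is congruent modulo $2$ to $b+c$, $c+d+1$, $b+c$ and $c+d$, respectively. So in each case
$m_n=\si\mu$ has the coefficient $(-1)^{\binom n2}N$, where the four arguments of $N$ add up to $n-3$. This equals $M$,
since $\binom n2-\binom{n-2}2$ is odd. Finally, for odd $n$ the two indices of $g$ have even sum $n-3$, so $M=0$.
\end{proof}

\begin{rems}
1. The section $S$ in the proof of Proposition \ref{res-prop} represents the triple Massey product of $\th,\eta,\th$ for the
objects $\OO,L,\OO,L$ twisted by the forms $x_i\,d\ov{z}$, as in \cite[Sec.~1.2]{LP}. In view of \cite{P-Mas}, this explains
why the Kronecker function appears.

\noindent
2. The metric affects the answer only through the normalization $\lan\th_xh\ran=1$. It produces the factor $e^{\ka x^2/2}$ in
$\th_x$, hence the factor $e^{st/\ka}$ in $\Th$, and this is why $e_2^*$ occurs in place of $e_2$.
\end{rems}

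\end{document}
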